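\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\DD}{\mathbb D}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nv}[1]{\|#1\|_V}

\title{A Floer homotopy contact invariant from a flat disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

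\begin{abstract}
We give a short proof of the theorem of Iida and Taniguchi that a contact rational homology $3$-sphere $Y$ determines a stable homotopy class in the Seiberg--Witten Floer spectrum of $-Y$. Our class is the inclusion of a small flat disc in the Coulomb slice, and its construction rests on one differential inequality. We also prove their gluing formula for this class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}
Kronheimer and Mrowka \cite{KM97} studied symplectic fillings by counting Seiberg--Witten solutions on a $4$-manifold whose contact boundary has been completed by a cone. The relative form of this count is the contact class in monopole Floer homology \cite{KMOS}. Both admit refinements by finite-dimensional approximation, in the manner of Bauer--Furuta \cite{BF} and Manolescu \cite{Man03}. Iida \cite{Iida} refined the count to a stable homotopy class $\Psi(X,\s,\xi)$. Iida and Taniguchi \cite{IT} then proved the following theorem.

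\begin{thm}\label{main}
Let $\xi$ be a positive contact structure on a rational homology $3$-sphere $Y$. For a compact almost complex $4$-manifold $W$ bounding $(Y,\xi)$, put
\[
d_3(Y,[\xi])=-d_3(-Y,[\xi])=\tfrac14\bigl(c_1(W)^2-2\chi(W)-3\sigma(W)\bigr).
\]
There is a non-equivariant stable map
\[
\Psi(Y,\xi):S^0\to\Sigma^{\frac12-d_3(-Y,[\xi])}SWF(-Y,\s_\xi)
\]
whose homotopy class, up to sign, depends only on $(Y,\xi)$.
\end{thm}

The class gets its content from their gluing formula. Write $\Psi(X,\s)$ for the relative Bauer--Furuta invariant, and $\eta:SWF(Y,\s_\xi)\wedge SWF(-Y,\s_\xi)\to S^0$ for Manolescu's duality morphism.

\begin{thm}\label{gluing}
Let $X$ be a compact connected oriented $4$-manifold with $\partial X=Y$ and $b_1(X)=0$, and let $\s$ be a $Spin^c$ structure on $X$ extending $\s_\xi$. Then
\[
\eta\circ\bigl(\Psi(X,\s)\wedge\Psi(Y,\xi)\bigr)=\pm\Psi(X,\s,\xi).
\]
\end{thm}

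The right-hand side is $\pm1$ for a symplectic filling \cite[Theorem 1.2]{Iida}, which gives the following.

\begin{cor}\label{fill}
If $(Y,\xi)$ has a symplectic filling with $b_1=0$, then the dual of the relative Bauer--Furuta invariant of the filling is, up to sign, a left inverse of $\Psi(Y,\xi)$. In particular $\Psi(Y,\xi)\neq0$.
\end{cor}

In this paper we prove both theorems by a simpler construction, using no result of \cite{IT}. We do not prove that our class equals the one built in \cite{IT}. We prove that it satisfies the three statements above.

\subsection{The method and earlier work}
The construction in \cite{IT} approximates the Seiberg--Witten map on a cone with boundary. It needs weighted Sobolev spaces, a weighted double Coulomb decomposition, Fredholm theory on the cone, and the energy and decay estimates of \cite{KM97}. Roso \cite{Roso} later defined a cohomotopy class of $SWF(Y)$ without a cone, and this is the work closest to ours. He uses Taubes's perturbation of the equations on $Y$, which has a canonical solution $x_0$. From Taubes's work on the Weinstein conjecture \cite{T07,T09} he takes that $x_0$ is nondegenerate and that no nonconstant trajectory converges to it. He shows that its orbit yields a repeller in the finite-dimensional approximations, and takes the attractor--repeller map.

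We use the same perturbation. The Lichnerowicz formula shows that one term $\cM$ of the perturbed Chern--Simons--Dirac functional satisfies
\[
\tfrac{d}{dt}\bigl(e^{2t}\cM\bigr)\le0
\]
along every trajectory. It follows that a small flat disc through $x_0$ contains no endpoint of a bounded backward trajectory other than $x_0$. The inclusion of this disc in the Conley index is $\Psi(Y,\xi)$. Thus Theorem \ref{main} needs no cone, none of Taubes's estimates, and no analysis of the critical points of the approximate flows. Beyond Manolescu's construction, it uses the Lichnerowicz formula and the Atiyah--Patodi--Singer theorem.

The inequality is a three-dimensional form of the integration by parts that Taubes \cite{T94} and Kronheimer--Mrowka \cite{KM97} perform on symplectic $4$-manifolds. Lemma \ref{mass} is also theirs. Theorem \ref{gluing} is a statement about a cone, so its proof involves some analysis there. The idea of forcing solutions to be nearly canonical on the end appears in \cite{MR,E,TV}. Lemma \ref{duality} and the cutting argument in Step 2 adapt arguments of \cite{Man07,KLS}.

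\subsection{Outline}
Section \ref{pre} recalls the Floer spectrum. Section \ref{construction} proves Theorem \ref{main}. Section \ref{glue} proves Theorem \ref{gluing}, and is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{pre}

\subsection{Seiberg--Witten Floer homotopy type}
We follow the conventions of \cite{KM07}. Inner products are real, and $\|\cdot\|$ is the $L^2$ norm. Put $q(\psi)=\rho^{-1}(\psi\psi^*)_0$, so that $\ip{q(\psi)}{b}=\frac12\ip{\rho(b)\psi}{\psi}$.

Fix $k\ge4$. Let $V$ be the $L^2_{k-1/2}$ completion of the Coulomb slice of $Y$, based at a flat connection, and let $B(R)\subset V$ be the closed ball of radius $R$. The Seiberg--Witten vector field on $V$ is $l+c$. Here $l=(*d,D)$, and $c:V\to V$ is a continuous polynomial map that is also continuous in $L^2_{k-3/2}$. We allow a smooth coexact $1$-form $\nu$ to be added to the curvature equation, and include it in $c$.

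Let $V_\lambda^{\lambda'}$ be the span of the eigenvectors of $l$ with eigenvalues in $(\lambda,\lambda']$. Choose $\lambda_n\to\infty$ with $\pm\lambda_n\notin\spec l$. Let $p^+$, $p^-$ and $p_n$ be the projections to $V_0^\infty$, $V_{-\infty}^0$ and $V_n=V_{-\lambda_n}^{\lambda_n}$. A \emph{trajectory} solves $\dot\gamma=-(l+c)\gamma$. An \emph{approximate trajectory of level $n$} solves $\dot\gamma=-(l+p_nc)\gamma$ in $V_n$.

Up to gauge, trajectories are downward gradient lines of the perturbed Chern--Simons--Dirac functional $\cL$. A bound on the drop of $\cL$ bounds a trajectory in $C^\infty$, away from the ends of its interval \cite[Theorem 5.1.1]{KM07}. All bounded trajectories defined on $\R$ lie in the interior of one ball $B(R_0)$ \cite[Proposition 1]{Man03}. These standard bounds are uniform for $\nu$ and the metric in compact families. We also use the compactness argument of \cite{Man03} in the following form.

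\begin{lem}\label{cpt}
Let $\gamma_j$ be a uniformly bounded sequence of trajectories, or of approximate trajectories whose levels tend to infinity.
\begin{itemize}
\item[(i)] The values of $p^+\gamma_j$ at times at least $1$ after the initial time lie in a compact subset of $V$. If the initial values of $p^+\gamma_j$ lie in a compact set, then so do all its values.
\item[(ii)] The same holds for $p^-\gamma_j$, with time reversed.
\item[(iii)] After any translations in time, a subsequence converges to a trajectory, locally uniformly in $L^2_{k-3/2}$ and weakly in $V$.
\end{itemize}
\end{lem}
\begin{proof}
The operator $e^{-ul}p^+:V\to L^2_k$ has norm $O(u^{-1/2})$. By Duhamel's formula, $p^+\gamma_j(t)-e^{-ul}p^+\gamma_j(t-u)$ is therefore bounded in $L^2_k$ for $0\le u\le1$. This gives (i), and (ii) is symmetric. Part (iii) is the Arzel\`a--Ascoli theorem.
\end{proof}

Hence $\cA_n=B(R)\cap V_n$ is an isolating neighborhood for $R\ge R_0$ and large $n$. Scaling $\nu$ to zero is a continuation, so the Conley index is that of the unperturbed flow. The flow of $-Y$ is the reverse of the flow of $Y$. Manolescu's correction term
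\[
\bn(Y)=\operatorname{ind}^{APS}_{\mathbb C}D^+_W-\tfrac18\bigl(c_1(W)^2-\sigma(W)\bigr)
\]
satisfies $\bn(Y)+\bn(-Y)=-\dim_{\mathbb C}\ker D$. So, by the definition of $SWF$, the Conley index of the reversed flow on $\cA_n$ is non-equivariantly
\begin{equation}\label{swf}
\Sigma^{\dim V_0^{\lambda_n}-2\bn(Y)}SWF(-Y).
\end{equation}

\subsection{Maps into a Conley index}
Let $\cA$ be a compact isolating neighborhood for a finite-dimensional flow. Compact sets $K'\subset K\subset\cA$ form a \emph{pre-index pair} if every forward orbit that starts in $K$ and remains in $\cA$ starts outside $K'$ and misses $\partial\cA$.

Such a pair is contained in an index pair $(I,I')$ whose members are positively invariant relative to $\cA$. The class of $K/K'\to I/I'$ does not depend on $(I,I')$; see \cite[Theorem 4]{Man03} and \cite[Appendix A]{Kh}. Applied to a product flow with parameter in $[0,1]$, this shows that the class is preserved when the flow, the neighborhood and the pair are deformed.

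\section{Seiberg--Witten Floer homotopy contact invariant}\label{construction}

\subsection{Contact structure and monotonicity}
Choose a contact form $\theta$ and a compatible complex structure $J$ on $\xi$. They determine a metric $g$ with $|\theta|=1$ and $*d\theta=2\theta$. The spinor bundle $S$ of $\s_\xi$ has a canonical unit section $\psi_0$, and $q_0=q(\psi_0)$ is a constant multiple of $i\theta$. Thus
\[
*dq_0=2q_0 .
\]
For any connection $B$, the function $\ip{D_B\psi_0}{i\psi_0}$ is a multiple of $d^*q_0=0$. The map $b\mapsto\rho(b)\psi_0$ is an isomorphism onto $(i\psi_0)^\perp$. So there is a unique connection $B_0$ with $D_{B_0}\psi_0=0$.

Let $r$ be large. We write configurations as $(B_0+b,r\psi)$, where $\psi=\alpha\psi_0+\beta$ and $\beta$ is Hermitian orthogonal to $\psi_0$. We put $D_b=D_{B_0+b}$ and $d_b\alpha=d\alpha+b\alpha$. Note that
\begin{equation}\label{qq}
|q(\psi)-q_0|^2=\tfrac14(|\psi|^2-1)^2+|\beta|^2 .
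\end{equation}
Taubes's perturbation is the $\nu$ for which
\[
\cL=\tfrac12\ip{b}{*db}+r^2\cM,\qquad \cM=\tfrac12\ip{D_b\psi}{\psi}-\ip{q_0}{b}.
\]
The function $\cM$ is gauge invariant. It vanishes to second order at $x_0=(B_0,r\psi_0)$. Gauge transforming the flat connection, we may assume $x_0\in V$. The gradient flow of $\cL$ is the case $f=r$, $m=0$ of
\begin{equation}\label{flow}
\dot b=-*db-f^2\bigl(q(\psi)-q_0\bigr),\qquad\dot\psi=-D_b\psi-m\beta .
\end{equation}
Other functions $f(t)$ and $m(t)$ will occur only in Section \ref{glue}.

\begin{prop}\label{mono}
If $r$ is large, $f\ge r$ and $|m|\le3$, then solutions of \eqref{flow} satisfy
\[
\dot\cM+2\cM\le-E,\qquad E:=\tfrac14\bigl(\|D_b\psi\|^2+\|d_b\alpha\|^2+f^2\|q(\psi)-q_0\|^2\bigr).
\]
\end{prop}
\begin{proof}
Let $\widetilde\nabla_b$ be the unitary connection $\nabla_{B_0+b}+\rho(\cdot)$. The Lichnerowicz formula gives a fixed endomorphism $\mathcal K$ of $S$ such that
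\begin{equation}\label{lich}
\mathcal J_b(\psi):=\|\widetilde\nabla_b\psi\|^2+\ip{\mathcal K\psi}{\psi}
=\|D_b\psi\|^2-2\ip{D_b\psi}{\psi}+2\ip{q(\psi)}{*db}.
\end{equation}
We have $\dot\cM=\ip{q(\psi)-q_0}{\dot b}+\ip{D_b\psi}{\dot\psi}$ and $\ip{q_0}{*db}=2\ip{q_0}{b}$. Hence
\begin{equation}\label{identity}
\dot\cM+2\cM=-\tfrac12\mathcal J_b(\psi)-\tfrac12\|D_b\psi\|^2-f^2\|q(\psi)-q_0\|^2-m\ip{D_b\psi}{\beta}.
\end{equation}

The right side of \eqref{lich} is stationary at $(0,\psi_0)$, because $D_0\psi_0=0$ and $*dq_0=2q_0$. So the left side is stationary too. Varying $b$ shows that $\widetilde\nabla_0\psi_0$ is Hermitian orthogonal to $\psi_0$. Varying $\psi$ shows that $(\widetilde\nabla_0^*\widetilde\nabla_0+\mathcal K)\psi_0=0$. Therefore
\[
(\widetilde\nabla_b^*\widetilde\nabla_b+\mathcal K)(\alpha\psi_0)=(d_b^*d_b\alpha)\psi_0-2\,d_b\alpha\cdot\widetilde\nabla_0\psi_0,
\]
where the dot contracts the $1$-form indices. It follows that
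\[
\mathcal J_b(\psi)=\|d_b\alpha\|^2-4\ip{d_b\alpha\cdot\widetilde\nabla_0\psi_0}{\beta}+\mathcal J_b(\beta)\ge\tfrac12\|d_b\alpha\|^2-C\|\beta\|^2 .
\]
Insert this in \eqref{identity}, and use $|m\ip{D_b\psi}{\beta}|\le\frac14\|D_b\psi\|^2+9\|\beta\|^2$. By \eqref{qq}, the term $\frac34f^2\|q(\psi)-q_0\|^2$ absorbs the multiples of $\|\beta\|^2$.
\end{proof}

\subsection{Linearization and index}
For $\tau\ge0$, the point $(B_0,\tau\psi_0)$ is critical for the functional $\cL$ with parameter $\tau$. Let $\Hess$ be the Hessian there, and let $\bd h=(-dh,\tau h\psi_0)$ be the infinitesimal gauge action. The extended Hessian is
\[
\widehat H_\tau=\begin{pmatrix}0&\bd^*\\ \bd&\Hess\end{pmatrix}
=\begin{pmatrix}\mathcal D&\tau\iota^*\\ \tau\iota&D_0\end{pmatrix}.
\]
The second matrix acts on $(i\Omega^0\oplus i\Omega^1)\oplus\Gamma(S)$. Here $\mathcal D(h,b)=(-d^*b,*db-dh)$, and $\iota(h,b)=h\psi_0+\rho(b)\psi_0$ is an isometric isomorphism of bundles.

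On a $4$-manifold with a connection $A_0$ and a unit spinor $\Phi_0$, let $\widehat L_\tau$ be the linearized Seiberg--Witten operator at $(A_0,\tau\Phi_0)$ together with the gauge-fixing term $\bd^*$. We normalize it to be $\partial_t+\widehat H_\tau$ on a cylinder.

\begin{lem}\label{mass}
We have $\widehat H_\tau^2\ge\tau^2-C\tau$. On compactly supported sections, both $\widehat L_\tau^*\widehat L_\tau$ and $\widehat L_\tau\widehat L_\tau^*$ are at least $\tau^2-C\tau\sup|\nabla_{A_0}\Phi_0|$.
\end{lem}
\begin{proof}
Since $\rho(db)=-\rho(*db)$, the first-order terms in $D_0\iota+\iota\mathcal D$ cancel. What remains is linear in $\nabla\psi_0$. This gives the first claim. In dimension four, $\widehat L_\tau=\widehat L_0+\tau M$ with $M$ an isometry. The symbols of the cross terms can be computed on a cylinder, where they vanish by the same cancellation. So the cross terms are algebraic and linear in $\nabla_{A_0}\Phi_0$.
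\end{proof}

Let $H_\tau$ be the derivative of $l+c$ at $(B_0,\tau\psi_0)$. It is the operator that $\Hess$ induces on the quotient by $\{\bd h:\int h=0\}$, a quotient which we identify with $V$. For $\tau>0$, the orthogonal complement of that subspace is $\ker\bd^*\oplus\R(0,i\psi_0)$. So $H_\tau$ is conjugate to the self-adjoint operator $\Hess|_{\ker\bd^*}\oplus0$. Since $\bd^*\bd=\Delta+\tau^2$, for all $\tau\geq 0$ we have, with multiplicities,
\begin{equation}\label{spectra}
\spec\widehat H_\tau\sqcup\{0\}=\spec H_\tau\sqcup\{\pm\sqrt{\lambda+\tau^2}:\lambda\in\spec\Delta\}.
\end{equation}

Take $r$ so large that $\widehat H_\tau$ has no spectrum in $[-3,3]$ for $\tau\ge r$, and put $H=H_r$. Then $V=\Lambda^+\oplus\Lambda^-$, where $H>3$ on $\Lambda^+$ and $H\le0$ on $\Lambda^-$. Write $w^\pm=\Pi^\pm w$ for the components. Let $\nv{\cdot}$ be an equivalent Hilbert norm on $V$ in which $H$ is diagonal. The operator $H-l$ is bounded and $l$ has compact resolvent. So the resolvent formula shows that $\Pi^+-p^+$ is compact.

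Call a complement $P$ of $\Lambda^-$ \emph{admissible} if $V_\lambda^\infty\subset P\subset V_{-\lambda}^\infty$ for some $\lambda$. Such a $P$ is the graph of a compact operator $\Lambda^+\to\Lambda^-$.

\begin{lem}\label{index}
Admissible subspaces exist, and any two are joined by a path of admissible subspaces. For large $n$,
\[
\dim(P\cap V_n)=\dim V_0^{\lambda_n}-2\bn(Y)-d_3(Y,[\xi])-\tfrac12 .
\]
\end{lem}
\begin{proof}
Since $\Pi^+-p^+$ is compact, $V_\lambda^\infty\cap\Lambda^-=0$ and $V_{-\lambda}^\infty+\Lambda^-=V$ for large $\lambda$. The complements lying between $V_\lambda^\infty$ and $V_{-\lambda}^\infty$ then form a nonempty affine space.

The number $s=\dim(P\cap V_n)-\dim V_0^{\lambda_n}$ is the relative dimension of $\Lambda^+$ and $V_0^\infty$. So it is the spectral flow, across a small positive level, of the path that goes linearly from $l$ to $H_0$ and then through the $H_\tau$ to $H_r$. By \eqref{spectra}, the corresponding path of extended operators has spectral flow $s+1$; the extra crossing is made by the eigenvalue $\tau$. There is no further crossing for $\tau\ge r$.

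The almost complex structure extends $\psi_0$ to a unit spinor on $W$. Along our path, the Atiyah--Patodi--Singer index on $W$ changes by the spectral flow \cite{APS}. At the start it is the index of $(d^*+d^+)\oplus D^+$, namely
\[
-\tfrac12(\chi+\sigma+1)+2\bn(Y)+\tfrac14(c_1^2-\sigma)=d_3(Y,[\xi])+2\bn(Y)-\tfrac12 .
\]
For large $\tau$ it is zero, because Lemma \ref{mass} makes $\widehat L_\tau$ invertible on $W$ with a cylindrical end attached. Hence $d_3(Y,[\xi])+2\bn(Y)-\frac12+s+1=0$.
\end{proof}

\subsection{Backward trajectories}
Fix $R\ge R_0$ such that the interior of $B(R)$ contains $\{x_0+w:\nv w\le1\}$.

\begin{prop}\label{cone}
Consider trajectories $\gamma:(-\infty,0]\to B(R)$.
\begin{itemize}
\item[(i)] We have $\cM(\gamma(0))\le0$, and equality forces $\gamma$ to be constant.
\item[(ii)] For each $\kappa>0$ there is $\delta\in(0,1)$ such that no $\gamma$ ends at a point $x_0+w$ with $0<\nv w\le\delta$ and $\nv{w^-}\le\kappa\nv{w^+}$.
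\end{itemize}
\end{prop}
\begin{proof}
(i) Proposition \ref{mono} gives $\cM(\gamma(0))\le-\int_{-\infty}^0e^{2t}E\,dt$. A configuration with $E=0$ is gauge equivalent to $x_0$, and so is stationary.

(ii) Write $\gamma=x_0+w$, so that $\dot w=-Hw+O(\nv w^2)$. Put
\[
\Theta=\nv{w^+}^2-(2\kappa)^{-2}\nv{w^-}^2 .
\]
Then $\dot\Theta\le-6\nv{w^+}^2+O(\nv w^3)$. So there is $\delta_0>0$ such that
\begin{equation}\label{theta}
\dot\Theta\le-4\nv{w^+}^2\le-4\Theta\qquad\text{whenever $\Theta\ge0$ and $\nv w\le\delta_0$.}
\end{equation}

Suppose $0<\nv{w(0)}<\delta_0$ and $\nv{w^-(0)}\le\kappa\nv{w^+(0)}$. Then $\Theta(0)$ is comparable to $\nv{w(0)}^2$. Going backwards, $\Theta$ grows at least like $e^{4|t|}$ until $\nv w$ reaches $\delta_0$, say at time $-t_0$. Hence $e^{2t_0}\nv{w(0)}\le C$. Since $e^{2t}\cM$ is nonincreasing and $\cM$ vanishes to second order at $x_0$,
\[
0\ge\cM(\gamma(-t_0))\ge e^{2t_0}\cM(\gamma(0))\ge-Ce^{2t_0}\nv{w(0)}^2\ge-C'\nv{w(0)} .
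\]

If (ii) fails, there is a sequence of such trajectories with $w(0)\to0$. By Lemma \ref{cpt} all their values lie in a compact set. So their translates by $t_0$ subconverge to a backward trajectory whose endpoint has $\cM=0$, $\Theta\ge0$ and $\nv w=\delta_0$. This trajectory is constant by (i), contradicting \eqref{theta}.
\end{proof}

\subsection{The invariant}
Let $P$ be admissible. Choose $\kappa$ with $\nv{z^-}\le\kappa\nv{z^+}$ on $P$, and take $\delta$ from Proposition \ref{cone}. Define flat discs
\[
\DD=x_0+\{z\in P:\nv z\le\delta\},\qquad\DD_n=p_nx_0+\{z\in P\cap V_n:\nv z\le\delta\}.
\]

\begin{prop}\label{pair}
For large $n$, $(\DD_n,\partial\DD_n)$ is a pre-index pair for the reversed flow on $\cA_n$.
\end{prop}
\begin{proof}
Consider approximate trajectories $\gamma_n:(-\infty,0]\to\cA_n$ with $\gamma_n(0)\in\DD_n$ and $n\to\infty$. Since $p^-P$ is finite-dimensional, Lemma \ref{cpt} puts all their values in a compact set. A subsequence therefore converges in $V$, locally uniformly, to a trajectory ending on $\DD$. By Proposition \ref{cone} the limit is the constant $x_0$. So $\gamma_n(0)\notin\partial\DD_n$ for large $n$.

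If $\gamma_n(t_n)\in\partial\cA_n$, then $t_n\to-\infty$. The translates by $t_n$ then subconverge to a bounded trajectory on $\R$ that meets $\partial B(R)$. This contradicts $R\ge R_0$.
\end{proof}

\begin{defn}
The invariant $\Psi(Y,\xi)$ is the class of the inclusion of $\DD_n/\partial\DD_n$ in the Conley index of the reversed flow.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{swf} and Lemma \ref{index}, the inclusion desuspends to a map
\[
S^0\to\Sigma^{\frac12+d_3(Y,[\xi])}SWF(-Y,\s_\xi),
\]
which is the required degree. The sign is a choice of orientation of $\DD_n$.

The proofs of Propositions \ref{cone} and \ref{pair} apply equally when the data vary in a convergent sequence. So $\delta$, and the lower bound on $\lambda_n$, can be chosen uniformly over compact families. Deforming the pre-index pair then shows independence of $\delta$, $R$ and $P$.

For large $n<n'$, deform $p_{n'}c$ linearly to $p_ncp_n$, deform $p_{n'}x_0$ to $p_nx_0$, and deform the round balls to products of balls. The same proofs apply throughout. At the end, the flow is the product of the level $n$ flow and a linear flow. The disc is the product of $\DD_n$ and a disc in $V_{\lambda_n}^{\lambda_{n'}}$, which is the unstable space of the reversed linear flow. So increasing $n$ suspends the map.

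Finally, any two choices of $(\theta,J,r)$ are joined by a path along which $r$ stays large. Being a complement of $\Lambda^-$ is an open condition, so locally along the path $P$ can be chosen continuously. Subdivide the path so that on each piece a single large $\lambda_n$ can be used. On each piece the discs form a continuous family of pre-index pairs. Their classes therefore correspond under the continuation maps by which \cite{Man03} identifies the Floer spectra.
\end{proof}

\section{Gluing result}\label{glue}

Let $F=L+C$ be a map between Hilbert spaces, defined on an open set, with $L$ linear Fredholm, $C$ compact and $F^{-1}(0)$ compact. Finite-dimensional approximation gives a stable class $[F]$, which we consider up to sign. It obeys three rules (\cite{BF}, \cite[Section 4]{Man07}).
\begin{itemize}
\item[(a)] It depends only on $F$ near $F^{-1}(0)$.
\item[(b)] It is invariant under homotopies $L_\tau+C_\tau$ with compact total zero set.
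\item[(c)] If $\ell$ is a linear surjection, then $[(F,\ell)]=[F|_{\ker\ell}]$.
\end{itemize}

\subsection{The two four-dimensional invariants}
Give $X^+_T=X\cup([0,\infty)\times Y)$ the metric $f(t)^2(dt^2+g)$ on its end. Here $f$ is a fixed function of $t-T$, with $f=r$ for $t\le T+1$, with $0\le\dot f\le f$, and with $\dot f=f$ for $t\ge T+2$. The region $t\ge T+2$ is the cone of \cite{KM97}, with radial coordinate $f$. Cut $X_T^+$ at $t=T$ into a compact part $X_T$ and an end $N$. The end does not depend on $T$.

The Dirac operator on the end is $f^{-1}(\partial_t+D_B+\frac32\dot f/f)$. So the canonical pair, for which $D^+_{A_0}\Phi_0=0$, is $A_0=B_0-3(\dot f/f)q_0$ and $\Phi_0=\psi_0$. Extend it over $X$ independently of $T$. With $\Phi=\Phi_0+\phi$, the Kronheimer--Mrowka map is
\[
F(a,\phi)=\bigl(d^+a-\rho^{-1}(\Phi\Phi^*-\Phi_0\Phi_0^*)_0,\ D^+_{A_0+a}\Phi\bigr).
\]
In temporal gauge on the end, $F=0$ is \eqref{flow} with $m=3\dot f/f$.

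Let $L^2_{k,\mu}$ be the Sobolev space with weight $e^{\mu f}$. From \cite{Iida} we take only the definition of Iida's invariant. For small $\mu>0$, how small being determined by the cone, $\ker d^{*_\mu}$ is a closed complement of $dL^2_{k+1,\mu}$ in the $1$-forms. On this slice $F=L+C$ is as above, where $L$ is the derivative at $0$, and $\Psi(X,\s,\xi)=[F]$. The class does not depend on $\mu$, nor on the metric and $(A_0,\Phi_0)$ over compact sets. So any $T$ may be used.

After a constant rescaling, $F$ restricts on $X_T$ to the Seiberg--Witten map with a $2$-form perturbation, equal to $\nu$ on the neck. Write it as $F_X=L_X+C_X:\cU_X\to\cV_X$. Here $\cU_X$ is the $L^2_k$ double Coulomb slice of \cite{Kh}, which we may assume contains $(A_0,\Phi_0)$. The restriction $\res:\cU_X\to V$ is linear, $(L_X,p^-\res)$ is Fredholm, and $p^+\res$ is compact on $\ker L_X$; see \cite{Kh} and \cite[Theorem 17.1.3]{KM07}.

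Let $\cV_{X,n}$ be finite-dimensional subspaces exhausting $\cV_X$, and put
\[
\cU_{X,n}=\{x:L_Xx\in\cV_{X,n},\ \res x\in V_{-\lambda_n}^\infty\},\qquad F_{X,n}=\operatorname{pr}_{\cV_{X,n}}F_X .
\]
Let $K$ be the image under $p_n\res$ of $\{x\in\cU_{X,n}:\|x\|_{L^2_k}\le R',\ \|F_{X,n}x\|_{L^2_{k-1}}\le\varepsilon_n\}$, where $\varepsilon_n\to0$. Let $K'$ be the image of the part with $\|x\|_{L^2_k}=R'$.

Take $R'$, and then $R$, large enough to bound strictly all solutions on $X_T$ that continue to a bounded forward trajectory. Then $(K,K')$ is a pre-index pair for large $n$, and $(F_{X,n},p_n\res)$ represents $\Psi(X,\s)$ \cite{Man03,Kh}. Scaling the perturbation to zero shows that it affects neither this class nor $\eta$.

\subsection{Uniform bounds}

\begin{lem}\label{bounds}
\begin{itemize}
\item[(i)] On a fixed $X_T$, or on a unit cylinder, solutions whose boundary values are bounded in $V$ are bounded in the double Coulomb slice.
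\item[(ii)] There is $R_1$, independent of $T$, with the following property. If a solution on $X_T$ has boundary value within distance $1$ of $x_0$, then its trajectory on $[1,T]$ lies in the interior of $B(R_1)$. The same holds for bounded trajectories on $(-\infty,0]$ that end within distance $1$ of $x_0$.
\item[(iii)] Given $\kappa$, take $\delta$ from Proposition \ref{cone} with $R=R_1$, and let $0<\delta'<\delta$. For all large $T$, no solution on $X_T$ has boundary value $x_0+w$ with $\delta'\le\nv w\le\delta$ and $\nv{w^-}\le\kappa\nv{w^+}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The maximum principle bounds $\Phi$ in $C^0$, and hence bounds $d^+a$. As $b_1=0$ and the boundary values are bounded, $a$ is bounded in $L^p_1\subset C^0$ for $p>4$. Elliptic bootstrapping then gives an $L^2_k$ bound.

(ii) The functional $\cL$ is bounded below at the endpoint. It is bounded above at the start of the neck, by the energy identity on $X$. For a bounded backward trajectory, it is bounded above by the largest critical value. So the drop of $\cL$ is bounded. This bounds the trajectory except on its last unit interval, where (i) applies.

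(iii) Otherwise, by (ii) and Lemma \ref{cpt}, a sequence of such solutions with $T\to\infty$ subconverges to a backward trajectory in $B(R_1)$. The endpoints converge weakly. Their components $w^+$ converge strongly, since $\Pi^+-p^+$ is compact. So the limit has $0<\nv w\le\delta$ and $\nv{w^-}\le\kappa\nv{w^+}$, contradicting Proposition \ref{cone}.
\end{proof}

By (ii), this $\delta$ also works in Proposition \ref{cone} for every $R\ge R_1$.

\begin{lem}\label{decay}
For small $\mu$ and large $T$, every zero of $F$ on $X_T^+$ is gauge equivalent on $N$ to some $y=(a,\phi)$ with $\|y\|_{L^2_{k,\mu}}\le Ce^{-T/2}$.
\end{lem}
\begin{proof}
All constants below are independent of $T$. The maximum principle bounds $|\Phi|$. The function $u=e^{2t}\cM$ tends to $0$ as $t\to\infty$, since the solution decays like $e^{-\mu f}$. So Proposition \ref{mono} gives
\begin{equation}\label{tail}
u(t)\ge\int_t^\infty e^{2t'}E\,dt' .
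\end{equation}

On $[0,1]$ we have $u(1)\le e^2\cM$ and $\cM=-\frac14\frac d{dt}\|\psi\|^2-\frac12\ip{q_0}{*db}$. Integrating over $[0,1]$ gives $u(1)\le C+C\|da\|$. On the other hand, Stokes's theorem, the curvature equation and $f\le re^t$ give
\[
\|da\|^2=2\|d^+a\|^2\le C+C\int_1^\infty f^2E\,dt\le C+Cu(1).
\]
Hence $u(1)$ and $\|da\|$ are bounded. Together with the bound on $|\Phi|$, this bounds the solution in $C^\infty$, modulo gauge, on balls of a fixed radius.

Put $\mathsf e=|d_a\alpha|^2+|q(\psi)-q_0|^2$. In temporal gauge $|\dot\alpha|\le|D_b\psi|$, and $f\le Ce^{t-T}$ for $t\ge T-1$. So for such $t$, \eqref{tail} gives
\begin{equation}\label{small}
\int_{[t,\infty)\times Y}\mathsf e\;d\mathrm{vol}\le C\int_t^\infty f^2E\,dt'\le Ce^{-2T}u(t).
\end{equation}
The gradient of $\mathsf e$ is bounded, so $\mathsf e$ is uniformly small on $N$ for large $T$. By \eqref{qq}, we then have $|\alpha|\ge\frac12$ and $|\psi|\le2$ on $N$. Pass to the gauge in which $\alpha>0$. There $|y|^2\le C\mathsf e$, and all derivatives of $y$ are bounded.

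In this gauge $|b|\le2|d_b\alpha|$ and $|\phi|\le C|q(\psi)-q_0|$. Hence
\[
\cM=\tfrac12\ip{\phi}{D_b\psi+\rho(b)\psi_0}\le CE/f .
\]
It follows that $\dot u\le-c_0fu\le-c_0\dot fu$ for a constant $c_0>0$, and so $u\le Ce^{-c_0f}$ on $N$. By \eqref{small}, the $L^2$ norm of $y$ on the shell $\{j\le f\le j+1\}$ is at most $Ce^{-T-c_0j/2}$. Its $L^2_{2k}$ norm there is at most $Cj^{3/2}$. Interpolating and summing over $j$ proves the lemma for $\mu<c_0/4$.
\end{proof}

\subsection{The linear problem on the end}
Among the $L^2_{k,\mu}$ $1$-forms on $N$ whose boundary value is coclosed, choose a closed complement of $\{dh:h|_Y\text{ is constant}\}$. Let $\cU_N$ consist of the pairs $(a,\phi)$ with $a$ in this complement. Every gauge orbit on $N$ meets $\cU_N$ exactly once, and the resulting projection is continuous. Write $F_N=L_N+C_N:\cU_N\to\cV_N$ for the restriction of $F$. For $y\in\cU_N$, write $x_0+\res y\in V$ for the boundary value.

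\begin{lem}\label{linear}
For large $r$ and small $\mu$, the map $(L_N,\Pi^+\res):\cU_N\to\cV_N\oplus\Lambda^+$ is an isomorphism, and $\Pi^-\res$ is compact on $\ker L_N$.
\end{lem}
\begin{proof}
Extend $N$ to $\R\times Y$ by a cylinder. There $|\nabla_{A_0}\Phi_0|\le C/r$. So $\widehat L_1=L\oplus\bd^*$ is invertible by Lemma \ref{mass}, and remains so with a small weight. Since $L\bd=0$ and $\bd^*\bd=\Delta+1$ is invertible, $L$ is onto and $\ker L=\operatorname{im}\bd$ on $\R\times Y$. In particular $L_N$ is onto.

Both $L_N$ and $\Pi^+\res$ are well defined modulo $\operatorname{im}\bd$, and so is $\Pi^-\res$ apart from its component along $(0,i\psi_0)$. We may therefore ignore the slice. On the cylindrical part, the equation $Ly=0$ is $\dot w=-Hw$ modulo gauge.

Suppose $L_Ny=0$ and $\Pi^+\res y=0$. After adding some $\bd h$, the boundary value of $y$ has no $dt$ component and lies in the negative spectral subspace of $\Hess|_{\ker\bd^*}$. The linear flow then extends $y$ to an $L^2_1$ solution on $\R\times Y$. Thus $y\in\operatorname{im}\bd$, which proves injectivity.

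Given $z\in\Lambda^+$, follow the linear flow from $z$ and cut it off inside $(T,T+1)$, obtaining $y_0$. Extend $Ly_0$ by zero and solve $Ly_1=-Ly_0$ on $\R\times Y$. Then $y_1$ is an $L^2$ solution on $(-\infty,T]\times Y$, so $\Pi^+\res y_1=0$. Hence $y_0+y_1\in\ker L_N$ maps to $z$. The operator $z\mapsto Ly_0$ is smoothing, so $\Pi^-\res y_1$ depends compactly on $z$.
\end{proof}

\subsection{Deforming the duality pairing}

\begin{lem}\label{duality}
Let $(K,K')$ and $(\bar K,\bar K')$ be pre-index pairs in $\cA\subset V_n$ for a flow $\varphi$ and for its reverse. Suppose that every orbit segment in $\cA$ from $K$ to $\bar K$ starts outside $K'$, ends outside $\bar K'$, and misses $\partial\cA$. Then the pairing of their classes under $\eta$ is the collapse map $K/K'\wedge\bar K/\bar K'\to V_n\cup\{\infty\}$ defined by $(x,y)\mapsto x-y$.
\end{lem}
\begin{proof}
The map $\eta$ is defined on an isolating block $I_0$, with exit set $I_0'$, by collapsing $m_1(u)-m_2(v)$ \cite[Section 2.5]{Man07}. The maps $m_i$ can be taken arbitrarily close to the identity, and equal to it on a fixed neighborhood of the invariant set.

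Use the flow-defined equivalence between index pairs \cite{Sal}. For large $t$, it represents the class of $(K,K')$ by $x\mapsto\varphi_{3t}x$ if $\varphi_{[0,3t]}x\subset\cA$ and $\varphi_{[t,3t]}x\subset I_0\setminus I_0'$, and by the base point otherwise. The class of $(\bar K,\bar K')$ is described in the same way.

If $u$ has a long past in $\cA$, $v$ has a long future in $\cA$, and $u$ is close to $v$, then both are near the invariant set. So each zero of the pairing is a pair $(x,y)$ joined by an orbit in $\cA$ of length $6t$. Conversely, such an orbit misses $\partial\cA$, and it is near the invariant set during $[t,5t]$. So it gives a zero, near which the pairing is $\varphi_{3t}x-\varphi_{-3t}y$.

For $0\le t'\le3t$, consider $\varphi_{t'}x-\varphi_{-t'}y$ on the open set where $x\notin K'$, $y\notin\bar K'$, and both orbit segments lie in the interior of $\cA$. By hypothesis its total zero set is compact. Collapsing gives the required homotopy.
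\end{proof}

\subsection{Proof of the gluing theorem}
We first fix the constants. By Lemma \ref{linear}, and since $C_N$ is quadratic, there are $\delta_1$ and $C_1$ such that
\begin{equation}\label{graph}
\|y\|_{L^2_{k,\mu}}\le C_1\nv{\Pi^+\res y}\quad\text{if }(L_N+\tau C_N)y=0,\ \ \|y\|_{L^2_{k,\mu}}\le\delta_1,\ \ \tau\in[0,1].
\end{equation}
Choose $\kappa$ so that $\nv{w^-}\le\kappa\nv{w^+}$ holds on $P$, and also for $w=\res y$ with $y$ as in \eqref{graph}. Take $\delta$ from Lemma \ref{bounds}(iii). Decrease $\delta_1$ so that $\|y\|_{L^2_{k,\mu}}\le\delta_1$ implies $\nv{\res y}\le\delta$. Take $\delta'<\min(\delta,\delta_1/2C_1)$.

Now fix $T$ so large that Lemma \ref{bounds}(iii) holds from $T$ on, and so that every zero of $F$ on $X_T^+$ is represented in $\cU_N$ with norm less than $\delta_1/2$. The second condition is possible by Lemma \ref{decay}. Finally choose $R'$ and $R\ge R_1$ large.

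\subsubsection*{Step 1}
We show that $\eta\circ(\Psi(X,\s)\wedge\Psi(Y,\xi))=[G]$, where
\[
G(x,z)=(F_Xx,\ \res x-x_0-z),\qquad x\in\cU_X,\quad z\in P,\quad\nv z<\delta .
\]
The zero set of $G$ is compact by Lemma \ref{bounds}.

We check the hypothesis of Lemma \ref{duality} for $(K,K')$ and $(\DD_n,\partial\DD_n)$. Take $x_n$ as in the definition of $K$, and approximate trajectories $\gamma_n$ in $\cA_n$ from $p_n\res x_n$ to $\DD_n$, with $n\to\infty$. The sequence $L_Xx_n$ is precompact, and hence so is $p^+\res x_n$. By Lemma \ref{cpt}, all values of the $\gamma_n$ lie in a compact set. In particular $p^-\res x_n$ is precompact, and hence so is $x_n$.

If the lengths of the $\gamma_n$ stay bounded, a limit is a solution on some $X_{T'}$, $T'\ge T$, with boundary value in $\DD$. By Lemma \ref{bounds}, it ends off $\partial\DD$, its trajectory misses $\partial B(R)$, and its norm on $X_T$ is less than $R'$.

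If the lengths tend to infinity, there are three kinds of limit. One is a solution on $X_T$ followed by a bounded forward trajectory, one is a bounded trajectory on $\R$, and one is a backward trajectory ending on $\DD$. The same three conclusions then follow from the choice of $R'$ and $R$ and from Proposition \ref{cone}. So the hypothesis holds for large $n$.

By Lemma \ref{duality}, the composite is represented by
\[
(x,z)\mapsto(F_{X,n}x,\ p_n\res x-p_nx_0-z)\qquad\text{on }\cU_{X,n}\times(P\cap V_n).
\]
This is the finite-dimensional approximation of $G$. Indeed, the preimage of $\cV_{X,n}\oplus V_n$ under the linear part of $G$ is identified with $\cU_{X,n}\times(P\cap V_n)$ by $(x,z)\mapsto(x,p_nz)$.

\subsubsection*{Step 2}
We show that $\Psi(X,\s,\xi)=[G_1]$, where
\[
G_1(x,y)=(F_Xx,\ F_Ny,\ \res x-x_0-\res y)\qquad\text{on }\cU_X\times\cU_N .
\]
Let $F$ act on \emph{broken} configurations. These are pairs of configurations on $X_T$ and $N$ whose spinors and tangential $1$-forms agree on the cut. Let $\mathfrak g$ be the space of pairs of imaginary functions, in $L^2_{k+1}$ and $L^2_{k+1,\mu}$, that agree on the cut. A \emph{slice} is given by restricting $a$ to a closed complement of $d\mathfrak g$.

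Fix bounded projections $\pi$ from broken sections to unbroken ones. Elements of $\mathfrak g$ can have arbitrary jumps in their $t$-derivatives of orders $1,\dots,k$. So we get a slice by requiring that the $dt$ component of $a$ have no jumps in its derivatives of orders $0,\dots,k-1$, and that $d^{*_\mu}\pi a=0$.

Let $\mathsf J$ record the jumps of orders $0,\dots,k-2$ in the target. Near the cut, $F$ is $\partial_t(b,\phi)$ plus terms without $t$-derivatives. By induction on the order of the jump, on our slice $\mathsf JL$ is onto, and $\mathsf J(L+\tau C)v=0$ exactly when $v$ is unbroken. So $F=(\pi F,\mathsf JF)$ is homotopic to $(\pi F,\mathsf JL)$, with constant zero set. By rule (c), its class is $\Psi(X,\s,\xi)$.

Any other slice is obtained from this one by $a\mapsto a-dh(a)$, with $h$ bounded and linear. Parametrize the intermediate slices by
\[
(a,\phi)\mapsto(a-\tau\,dh(a),\ \phi+\tau h(a)\Phi_0).
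\]
The linear part of $F$ changes only by the compact operator $(0,\tau h(a)D^+_{A_0}\Phi_0)$. The zero sets correspond under the gauge transformations $e^{\tau h(a)}$. So all slices give the same class.

In particular, we may use the slice $\{(x,y)\in\cU_X\times\cU_N:\res x=x_0+\res y\}$. Rule (c) then gives $[G_1]$.

\subsubsection*{Step 3}
By the choice of $T$ and rule (a), we may restrict $G_1$ to $\|y\|_{L^2_{k,\mu}}<\delta_1$. On this set, for $\tau\in[0,1]$, put
\[
G_\tau(x,y)=\bigl(F_Xx,\ (L_N+\tau C_N)y,\ \res x-x_0-\Pi^+\res y-\tau\Pi^-\res y\bigr).
\]
The linear parts are Fredholm by Lemma \ref{linear}. At a zero, $x$ is a solution on $X_T$ whose boundary value $x_0+w$ satisfies $\nv w\le\delta$ and $\nv{w^-}\le\kappa\nv{w^+}$. Lemma \ref{bounds} bounds $x$ and gives $\nv w<\delta'$. Then \eqref{graph} gives $\|y\|_{L^2_{k,\mu}}<\delta_1/2$. So the total zero set is compact, and $[G_1]=[G_0]$.

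Now remove the component $L_N$ of $G_0$ by rule (c), and identify $\ker L_N$ with $\Lambda^+$. The result is the map $G$ with $\Lambda^+$ in place of $P$. The space $P$ is the graph of a compact operator $Q:\Lambda^+\to\Lambda^-$. The graphs of $\tau Q$ all lie in the cone $\nv{w^-}\le\kappa\nv{w^+}$. So Lemma \ref{bounds} again keeps the zeros in a compact set, and $[G_0]=[G]$.

Together with Steps 1 and 2, this proves Theorem \ref{gluing}. \qed

\end{document}
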